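\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{re}[teo]{Remark}

\title[Scattering for the defocusing $k$-dgBO by induction on energy]{Scattering for the defocusing $k$-dispersion generalized Benjamin-Ono equation by induction on energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
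We give a short proof that solutions of the defocusing $k$-dispersion generalized Benjamin-Ono equation scatter in $H^{\alpha/2}$, for $1<\alpha\le2$ and even $k\ge4$. A sublinear Morawetz estimate and an induction on energy replace the profile decomposition, the critical element and the Caffarelli-Silvestre extension. For $k\geq6$ we quote only the local theory. For $k=4$ we also use Dodson's mass-critical theorems, and we show that uniform spacetime bounds in that case imply them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the initial value problem
\begin{equation}\label{eq}
\partial_tu+D^\alpha\partial_xu+\partial_x(u^{k+1})=0,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R. \tag{$k$-dgBO}
\end{equation}
Here $1<\alpha\le2$, the integer $k\ge4$ is even, and $D^\alpha$ has symbol $|\xi|^\alpha$. The dispersion ranges between that of the Benjamin-Ono equation ($\alpha=1$) and that of the Korteweg-de Vries equation ($\alpha=2$). The flow preserves
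\[
M[u]=\int u^2\,dx,\qquad E[u]=\frac12\int|D^{\alpha/2}u|^2\,dx+\frac1{k+2}\int u^{k+2}\,dx,
\]
and the scale-invariant Sobolev space is $\dot H^{s_c}$, where $s_c=\frac12-\frac\alpha k$. Note that $s_c>0$ unless $(\alpha,k)=(2,4)$. We write $V(t)=e^{-tD^\alpha\partial_x}$.

Campos, Linares and Santos \cite{CLS1} developed the local theory from the estimates of Kenig, Ponce and Vega \cite{KPV91,KPV93}. It gives global solutions in $H^{\alpha/2}$, and it reduces scattering to the finiteness of one spacetime norm $\|u\|_{S(\R)}$, defined in Section~\ref{sec:prelim}.

The large-data results combine the method of Kenig and Merle \cite{KM} with Tao's observation \cite{Tao} that energy travels faster than mass. Dodson \cite{DKdV} treated $(\alpha,k)=(2,4)$. Farah, Linares, Pastor and Visciglia \cite{FLPV} treated $\alpha=2$, $k\ge6$, and Kim and Kwon \cite{KK} treated $\alpha=1$, $k\ge6$. The work closest to this one is \cite{CLS2}, where Campos, Linares and Santos handle fractional dispersion by means of the extension of Caffarelli and Silvestre \cite{CS}. Our aim is a simpler proof of their main theorem.

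\begin{teo}\label{teo:main}
Let $1<\alpha\le2$, let $k\ge4$ be even, and let $u_0\in H^{\alpha/2}(\R)$. Then the solution of \eqref{eq} is global, and there are $u_0^\pm\in H^{\alpha/2}(\R)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-V(t)u_0^\pm\|_{H^{\alpha/2}}=0 .
\]
\end{teo}

The proof has two ingredients. The first is an estimate valid for every solution and every bounded time interval $I$:
\begin{equation}\label{eq:intro}
\int_I\int_\R u^6\,dx\,dt\le C(M,E)\,(1+|I|)^{1-\epsilon},\qquad \epsilon=\epsilon(\alpha,k)>0 .
\end{equation}
It comes from the truncated form of Tao's functional used in \cite{DKdV,FLPV,KK,CLS2}. We take a weight whose derivative is band-limited, and we never cut off the solution. The errors are then handled by Taylor's formula, and the signs by the Cauchy-Schwarz inequality and the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}.

The second is Bourgain's induction on energy \cite{Bo}, which Nakanishi \cite{Na} adapted to low dimensions. Cut the time axis into intervals on which $u$ has a fixed small $S$-norm. If there are many of them, \eqref{eq:intro} forces one to be very long. On the preceding interval $u$ contains a wave of definite size, and this wave has dispersed by the end of the long interval. Subtracting it lowers $M+2E$ by a fixed amount and hardly affects the future of $u$, so the induction hypothesis applies. No profile decomposition, wave operator or minimal counterexample is needed.

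Sections~\ref{sec:prelim} and \ref{sec:lwp} collect the local theory. Section~\ref{sec:waves} shows how to find and remove a wave, and Section~\ref{sec:mono} proves \eqref{eq:intro}. Section~\ref{sec:rigid} runs the induction and finishes the proof for $k\ge6$. Section~\ref{sec:quintic} supplies the extra step for $k=4$.

\begin{re}
The power $k=4$ is special, because slowly modulated wave packets then follow the mass-critical Schr\"odinger equation. For $\alpha=2$ this was observed in \cite{Tao} and exploited in \cite{KKSV}. Such packets are not accounted for in \cite{CLS2}, and they contradict Lemma~4.3 of that paper. We treat them using Dodson's Schr\"odinger theorem \cite{DNLS}. Conversely, when $k=4$, a bound for $\|u\|_{S(\R)}$ in terms of $M+E$, which is the goal both here and in \cite{CLS2}, implies that theorem. Both assertions are proved in Remark~\ref{re:final}.
\end{re}

\begin{re}
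For the single pair $(\alpha,k)=(2,4)$ we give no new proof and quote \cite{DKdV}. There, scaling preserves the mass and the $S$-norm while making the energy arbitrarily small. A bound in terms of $M+E$ is therefore the same thing as the $L^2$ theorem of \cite{DKdV}.
\end{re}

\section{Notations and preliminaries}\label{sec:prelim}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\inn fg=\int f\bar g\,dx$. The multiplier with symbol $1_Q$ is $P_Q$. The symbol of $V(t)$ is $e^{-it\omega(\xi)}$, where $\omega(\xi)=\xi|\xi|^\alpha$. Spacetime norms carrying a time interval $I$, such as $L^p_xL^q_t(I)$ or $L^6(I)$, are taken over $I\times\R$. Implicit constants may depend on $\alpha$, $k$ and the exponents involved.

\begin{de}
A pair of finite exponents $(p,q)$ is \emph{admissible} if $\frac2p+\frac1q\le\frac12$. We set $\gamma(p,q)=\frac1p+\frac{\alpha+1}q-\frac12$. The pairs
\[
(p_0,q_0)=\Big(\frac{4\alpha+2}{\alpha-1},\frac{4\alpha+2}3\Big),\qquad
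(p_c,q_c)=\Big(\frac{(2\alpha+1)k}{\alpha+2},\frac{(2\alpha+1)k}{2(\alpha-1)}\Big)
\]
are admissible, with $\gamma(p_0,q_0)=\frac12$, $\gamma(p_c,q_c)=-s_c$ and $\frac2{p_c}+\frac1{q_c}=\frac2k$. Define
\[
\|u\|_{S(I)}=\|u\|_{L^{p_c}_xL^{q_c}_t(I)},\quad
\|u\|_{X^s(I)}=\|D^{s+\frac12}u\|_{L^{p_0}_xL^{q_0}_t(I)},\quad
\|F\|_{\cN^s(I)}=\|D^{s+\frac12}F\|_{L^{p_0'}_xL^{q_0'}_t(I)},
\]
and $W(I)=S(I)\cap X^{s_c}(I)$.
\end{de}

\begin{lem}[Strichartz estimates, {\cite[Theorem 2.2 and Lemma 2.3]{CLS1}}]\label{lem:str}
Let $(p,q)$ be admissible, $0\le s<\frac12$ and $b\in I$. Then $v(t)=V(t-b)f+\int_b^tV(t-t')\partial_xF(t')\,dt'$ satisfies
\[
\|D^sv\|_{L^\infty_tL^2_x(I)}+\|D^{s+\gamma(p,q)}v\|_{L^p_xL^q_t(I)}\lesssim\|f\|_{\dot H^s}+\|F\|_{\cN^s(I)} .
\]
\end{lem}

The next estimate is the fractional Leibniz rule \cite[Theorem A.8]{KPV93} applied $k$ times, as in \cite[Proposition 3.1]{CLS1}. The exponents match because $\frac1{p_0'}=\frac1{p_0}+\frac k{p_c}$ and $\frac1{q_0'}=\frac1{q_0}+\frac k{q_c}$.

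\begin{lem}[Product estimate]\label{lem:prod}
For $0\le s<\frac12$,
\[
\|f_0f_1\cdots f_k\|_{\cN^s(I)}\lesssim\sum_{i}\|f_i\|_{X^s(I)}\prod_{j\ne i}\|f_j\|_{S(I)} .
\]
\end{lem}

We record two elementary facts. Since $p_c\le q_c$, Minkowski's inequality gives $\sum_i\|u\|_{S(J_i)}^{q_c}\le\|u\|_{S(I)}^{q_c}$ for nonoverlapping $J_i\subset I$. So if $\|u\|_{S(I)}\le K$, then $I$ splits into $O_{K,\eps}(1)$ intervals on each of which the $S$-norm is at most $\eps$.

Next, let $(p,q)$ be admissible and write $(\frac1p,\frac1q)=\theta(\frac16,\frac16)+(1-\theta)(\frac1{\tilde p},\frac1{\tilde q})$. For all small $\theta>0$ the pair $(\tilde p,\tilde q)$ is admissible, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|v\|_{L^p_xL^q_t(I)}\le\|v\|_{L^6(I)}^\theta\|v\|_{L^{\tilde p}_xL^{\tilde q}_t(I)}^{1-\theta}.
\end{equation}

\section{The well-posedness theory}\label{sec:lwp}

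The local results of \cite{CLS1} and the conservation laws give the following.

\begin{teo}[{\cite[Theorems 1.3, 1.8 and Propositions 1.4, 1.5]{CLS1}}]\label{teo:lwp}
For $u_0\in H^{\alpha/2}$, equation \eqref{eq} has a unique solution $u\in C(\R;H^{\alpha/2})$ belonging to $S(I)\cap X^s(I)$ for all bounded $I$ and $0\le s<\frac12$. It conserves $M$ and $E$, depends continuously on $u_0$ on bounded time intervals, and keeps any additional Sobolev regularity of $u_0$. If $\|u\|_{S(\R)}<\infty$, then $u$ scatters in $H^{\alpha/2}$ as $t\to\pm\infty$.
\end{teo}

If $(\alpha,k)=(2,4)$, then $S=L^5_xL^{10}_t$, and the main theorem of \cite{DKdV} states that $\|u\|_{S(\R)}<\infty$ for every $u_0\in L^2$. This settles that pair. \emph{From now on we assume $s_c>0$.} Set
\[
\|f\|_H^2=\|f\|_{L^2}^2+\|D^{\alpha/2}f\|_{L^2}^2,\qquad
\Lambda[f]=M[f]+2E[f]=\|f\|_H^2+\frac2{k+2}\int f^{k+2}\,dx .
\]
Fix $A>0$. \emph{All solutions below satisfy $\Lambda[u]\le A$, and all constants may depend on $A$.} In particular, $\|u(t)\|_H+\|u(t)\|_{L^\infty}\lesssim1$. Let
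\[
L(a)=\sup\{\|u\|_{S(\R)}:\Lambda[u]\le a\},\qquad L(a)=0\ \text{ for }a\le0 .
\]
Since $A$ is arbitrary, Theorem~\ref{teo:main} follows once we show that $L(A)<\infty$.

\begin{lem}[A priori bounds]\label{lem:apriori}
If $\|u\|_{S(I)}\le K$, $(p,q)$ is admissible and $0\le s<\frac12$, then
\begin{equation}\label{eq:all}
\|D^{s+\gamma(p,q)}u\|_{L^p_xL^q_t(I)}\lesssim_K1 .
\end{equation}
If $\|u\|_{S(I)}\le1$ and $b\in I$, then, for some $\theta>0$,
\begin{gather}
\|u-V(t-b)u(b)\|_{S(I)\cap L^\infty_tL^2_x(I)}\lesssim\|u\|_{S(I)}^k,\label{eq:near}\\
\|u\|_{S(I)}\lesssim\|u\|_{L^6(I)}^\theta .\label{eq:SL6}
\end{gather}
\end{lem}

\begin{proof}
On a bounded interval $J$ with $\|u\|_{S(J)}\le\eps$, Lemmas~\ref{lem:str} and \ref{lem:prod} give $\|u\|_{X^s(J)}\lesssim1+\eps^k\|u\|_{X^s(J)}$. Taking $\eps$ small and subdividing $I$, we get $\|u\|_{X^s(I)}\lesssim_K1$, and hence $\|u^{k+1}\|_{\cN^s(I)}\lesssim_K\|u\|_{S(I)}^k$. Lemma~\ref{lem:str} now yields \eqref{eq:all} and, with $s=s_c$ and $s=0$, \eqref{eq:near}. For \eqref{eq:SL6}, apply \eqref{eq:holder} to $(p_c,q_c)$. If $\theta$ is small, then $s=-\gamma(\tilde p,\tilde q)$ is close to $s_c\in(0,\frac12)$, so \eqref{eq:all} bounds the last factor.
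\end{proof}

\begin{lem}[Long-time perturbation]\label{lem:pert}
For each $K$ there is $\eps>0$ with the following property. If $u,v$ are solutions with $\|v\|_{S([0,\infty))}\le K$ and $\|V(t)(u(0)-v(0))\|_{W([0,\infty))}\le\eps$, then $\|u\|_{S([0,\infty))}\le K+1$.
\end{lem}

\begin{proof}
Otherwise $\|u\|_{S([0,T])}=K+1$ for some $T$. Split $[0,T]$ into $n=O_K(1)$ consecutive intervals $J_i$ on which both solutions have $S$-norm at most a small constant $\eps_1$. Let $d_i=\|u^{k+1}-v^{k+1}\|_{\cN^{s_c}(J_i)}$. Lemma~\ref{lem:str} gives
\[
\|u-v\|_{W(J_1\cup\dots\cup J_i)}\lesssim\eps+d_1+\dots+d_i,
\]
while Lemma~\ref{lem:prod} and \eqref{eq:all} give $d_i\lesssim\eps_1^{k-1}\|u-v\|_{W(J_i)}$. For small $\eps_1$ it follows that $d_i\le\frac12(\eps+d_1+\dots+d_i)$. Hence $\|u-v\|_{S([0,T])}\lesssim2^n\eps$, which is a contradiction for small $\eps$.
\end{proof}

\section{Outgoing waves}\label{sec:waves}

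Using \eqref{eq:near}, fix $\eps_0\in(0,\frac12)$ so that
\begin{equation}\label{eq:eps0}
\|u\|_{S(I)}\le2\eps_0,\quad b\in I\quad\Longrightarrow\quad\|u-V(t-b)u(b)\|_{S(I)}\le\eps_0/2 .
\end{equation}
We call a compact interval $J$ \emph{characteristic} for $u$ if $\|u\|_{S(J)}=\eps_0$. Let $\Omega=[\frac1N,N]$ and $\Omega'=[\frac1{2N},2N]$, where $N\ge2$ is fixed so large that
\begin{equation}\label{eq:N}
\|V(t)(f-2\Re P_\Omega f)\|_{S(\R)}\le C(N^{-s_c}+N^{s_c-\frac\alpha2})\le\eps_0/4
\end{equation}
for all real $f$ with $\|f\|_H^2\le A$.

Suppose that $\widehat g$ is supported in $\Omega'$ and $\|g\|_{L^2}\lesssim1$. Then $V(t)g$ is bounded in every admissible $L^p_xL^q_t$, so \eqref{eq:holder} gives
\begin{equation}\label{eq:free}
\|V(t)g\|_{L^p_xL^q_t(I)}\lesssim\|V(t)g\|_{L^6(I)}^\theta .
\end{equation}
Also $\omega''\gtrsim1$ on $\Omega'$. By van der Corput's lemma, $\|V(t)g\|_{L^\infty_x}\lesssim|t|^{-1/2}\operatorname{Var}(\widehat g)$, where $\operatorname{Var}$ is the total variation on $\R$. Hence
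\begin{equation}\label{eq:disp}
\|V(t)g\|_{L^6([T,\infty))}^6\lesssim T^{-1}\operatorname{Var}(\widehat g)^4 .
\end{equation}

\subsection{Finding a wave}

\begin{lem}[Concentration]\label{lem:conc}
There is $c=c(A)\in(0,1]$ with the following property. Let $J,J'$ be consecutive characteristic intervals for $u$, in this order, and let $b=\max J'$. Then there are $t_0\in J$, $x_0\in\R$ and an interval $Q$, of length $1/\lambda$, such that
\[
|\inn{u(b)}{V(b-t_0)g}|\ge c,\qquad\text{where }\ \widehat g(\xi)=\lambda^{1/2}e^{-ix_0\xi}1_{Q\cap\Omega}(\xi).
\]
If $k\ge6$, then $Q=\Omega$. If $k=4$, then $\lambda^2\le|J|$.
\end{lem}

For $k=4$, and only then, we need a refined Strichartz inequality of the kind found in \cite{BV,CK}. The proof below combines Fefferman's bilinear change of variables \cite{Fe} with an integration over level sets in the style of Ledoux \cite{Le}.

\begin{lem}[Refined Strichartz inequality]\label{lem:refined}
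Let $v=V(t)f$, where $\|f\|_{L^2}\lesssim1$ and $\widehat f$ is supported in $\Omega$. For every bounded interval $J$,
\[
\|v\|_{L^6(J)}^6\lesssim Y^2,\qquad Y:=\sup\big\{|Q|^{-1/2}\|P_Qv\|_{L^\infty(J)}:\ Q\text{ an interval},\ |Q|\ge|J|^{-1/2}\big\}.
\]
\end{lem}

\begin{proof}
Fix $\nu\ge|J|^{-1/2}$. Put $v_i=P_{[i\nu,(i+1)\nu)}v$ and
\[
\Sigma=\sum_i|v_i|^2,\qquad F_1=\Big|\sum_{|i-j|\ge2}v_i\bar v_j\Big|^2,\qquad F_2=\sum_{|i-j|\ge2}|v_i\bar v_j|^2 .
\]
Off the diagonal of $\Omega^2$, the map $(\xi,\eta)\mapsto(\xi-\eta,\omega(\xi)-\omega(\eta))$ is injective by strict convexity, and its Jacobian is $|\omega'(\xi)-\omega'(\eta)|\gtrsim|\xi-\eta|$. Plancherel's theorem in $(t,x)$ therefore gives
\begin{equation}\label{eq:bil}
\iint_{\R^2}(F_1+F_2)\,dx\,dt\lesssim\iint_{|\xi-\eta|\ge\nu}\frac{|\widehat f(\xi)|^2|\widehat f(\eta)|^2}{|\xi-\eta|}\,d\xi\,d\eta .
\end{equation}
On $J\times\R$ we have $\Sigma^2\le F_2+3Y^2\nu\Sigma$, so $\Sigma^2\le2F_2+9Y^4\nu^2$. Since $|v|^2\le F_1^{1/2}+3\Sigma$, we obtain
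\[
|v|^4\le2F_1+36F_2+162Y^4\nu^2 .
\]
Thus $|v|^4\lesssim F_1+F_2$ on the set $U_\nu=\{(t,x)\in J\times\R:|v|^2\ge18Y^2\nu\}$, and $\iint_{U_\nu}|v|^4$ is controlled by the right side of \eqref{eq:bil}. For $\nu<|J|^{-1/2}$ we use instead
\[
\iint_{U_\nu}|v|^4\le\|v\|_{L^2(J)}\|v\|_{L^6(J)}^3\lesssim|J|^{1/2}.
\]
Integrating over $\nu\in(0,\infty)$ gives $(18Y^2)^{-1}\|v\|_{L^6(J)}^6\lesssim\|f\|_{L^2}^4+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $v=V(t-b)P_\Omega u(b)$. By \eqref{eq:eps0} on $J\cup J'$ and by \eqref{eq:N}, $\|v\|_{S(J)}\ge\eps_0/8$. Moreover,
\[
\inn{u(b)}{V(b-t_0)g}=|Q|^{-1/2}P_Qv(t_0,x_0).
\]
If $k\ge6$, we use that $(4p_c/k,4q_c/k)$ is admissible. This gives $\|v\|_{S(J)}\lesssim\|v\|_{L^\infty(J)}^{1-4/k}$, so $Q=\Omega$ works. If $k=4$, then \eqref{eq:free} and Lemma~\ref{lem:refined} give $Y\gtrsim1$.
\end{proof}

\subsection{Removing a wave}

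\begin{de}
A \emph{$\delta$-outgoing wave} for $u$ at time $b$ is a complex function $\phi$, with $\widehat\phi$ supported in $\Omega'$, such that
\[
\|\phi\|_{L^2}\le1,\qquad|\inn{u(b)}\phi|\ge c/2,\qquad\|V(t)\phi\|_{L^6([0,\infty))}\le\delta .
\]
\end{de}

Set $\sigma=c^2/8$. This is the step of the induction, and it depends only on $A$.

\begin{lem}[Removal]\label{lem:remove}
Let $a\le A$ and suppose that $K=L(a-\sigma)<\infty$. There is $\delta>0$ such that, if $\Lambda[u]\le a$ and $u$ has a $\delta$-outgoing wave at time $b$, then $\|u\|_{S([b,\infty))}\le K+1$.
\end{lem}

\begin{proof}
Translate time and rotate $\phi$ so that $b=0$ and $\inn{u(0)}\phi\ge c/2$. Let $g=(1+D^\alpha)^{-1}\Re\phi$, and let $v$ be the solution with $v(0)=u(0)-\frac c2g$. Since $\|g\|_H\le1$ and $\inn{u(0)}g_H\ge c/2$,
\[
\|v(0)\|_H^2\le\|u(0)\|_H^2-c^2/4 .
\]
The function $V(t)\phi$ has Lipschitz constant $O(1)$ in $(t,x)$. Integrating its sixth power over a half-disc centered at a maximum of $|\phi|$ gives $\|\phi\|_{L^\infty}^8\lesssim\delta^6$. On functions with spectrum in $\Omega'$, the operators $(1+D^\alpha)^{-1}$ and $D^{s_c+1/2}$ act as convolutions with Schwartz functions. Together with \eqref{eq:free}, this gives
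\[
\|g\|_{L^\infty}\lesssim\delta^{3/4},\qquad\|V(t)g\|_{W([0,\infty))}\lesssim\delta^\theta .
\]
The potential energies of $u(0)$ and $v(0)$ differ by at most $C\|g\|_{L^\infty}\int(|u(0)|+|g|)^{k+1}\lesssim\delta^{3/4}$. For small $\delta$ we therefore have $\Lambda[v]\le a-\sigma$. Hence $\|v\|_{S(\R)}\le K$, and Lemma~\ref{lem:pert} applies.
\end{proof}

\section{Monotonicity formula}\label{sec:mono}

In this section we prove \eqref{eq:intro}.

\begin{prop}[Sublinear Morawetz estimate]\label{prop:mor}
Let $r=2k+4+\frac4{\alpha-1}$. For every solution $u$ and every bounded interval $I$,
\[
\int_I\|u(t)\|_{L^\infty_x}^r\,dt\lesssim(1+|I|)^{1/2},\qquad\|u\|_{L^6(I)}^6\lesssim(1+|I|)^{1-2/r}.
\]
\end{prop}

The second bound follows from the first by $\int u^6\,dx\le M[u]\|u\|_{L^\infty_x}^4$ and H\"older's inequality. To prove the first we may assume, by Theorem~\ref{teo:lwp}, that $u\in C(\R;H^m)$ for every $m$.

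\subsection{Local conservation laws}

Write
\[
h=D^\alpha u,\qquad F=u^{k+1},\qquad G=h+F,\qquad\beta=\sqrt{\alpha+1},
\]
so that $u_t=-G_x$ and $\omega'(\xi)=\beta^2|\xi|^\alpha$. Let $\omega[\xi,\eta]=\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta}$, and define $\Gamma(g)$ by
\[
\widehat{\Gamma(g)}(\zeta)=\frac1{2\pi}\int_{\xi-\eta=\zeta}\omega[\xi,\eta]\,\widehat u(\xi)\,\widehat g(-\eta)\,d\xi .
\]
Then $\partial_x\Gamma(g)=gh_x+uD^\alpha g_x$. The densities $\rho=u^2$ and $e=\frac12uh+\frac1{k+2}uF$ satisfy
\begin{equation}\label{eq:laws}
\rho_t+j_x=0,\quad e_t+\kappa_x=0,\qquad\text{where}\quad j=\Gamma(u)+\tfrac{2(k+1)}{k+2}uF,\quad2\kappa=\Gamma(G)+FG .
\end{equation}
The first law is immediate. For the second, $Gh_x-G_xh=FG_x-F_xG$ gives
\[
2e_t=-G_xh-uD^\alpha G_x-2FG_x=-\partial_x\Gamma(G)+Gh_x-G_xh-2FG_x=-\partial_x\big(\Gamma(G)+FG\big).
\]
Multiplication by $\chi\in W^{1,\infty}$ is bounded on $L^2$ and on $H^1$, hence on $H^{\alpha/2}$. Therefore
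\begin{equation}\label{eq:e}
\Big|\int\chi e\,dx\Big|\lesssim\|\chi\|_{W^{1,\infty}} .
\end{equation}
For $R\ge1$, let $\|f\|_*=\sup_{|\zeta|\le1/R}|\widehat f(\zeta)|$. Then $\|\rho\|_*+\|e\|_*\lesssim1$, by \eqref{eq:e}.

\begin{lem}[Error estimate]\label{lem:err}
Let $\cE(g)=\Gamma(g)-\beta^2hg$. Then $\|\cE(g)\|_*\lesssim R^{-1}$ for $g\in\{u,F,h\}$.
\end{lem}

\begin{proof}
The symbol of $\cE$ is $\omega[\xi,\eta]-\omega'(\xi)$. For $|\xi-\eta|\le1/R$ it is $O(R^{-1}\langle\xi\rangle^{\alpha-1})$. Since $\alpha-1\le\alpha/2$, Cauchy-Schwarz gives $\|\cE(g)\|_*\lesssim R^{-1}\|u\|_H\|g\|_{L^2}$. This covers $g=u$ and $g=F$.

For $g=h$ we symmetrize under $(\xi,\eta)\mapsto(-\eta,-\xi)$. The factor multiplying $\widehat u(\xi)\widehat u(-\eta)$ becomes
\[
m(\xi,\eta)=\tfrac12\,\omega[\xi,\eta]\,(|\xi|^\alpha+|\eta|^\alpha)-\beta^2|\xi|^\alpha|\eta|^\alpha .
\]
This function is continuous, homogeneous of degree $2\alpha$, and smooth where $\xi\eta>0$. It is symmetric in $\xi,\eta$ and vanishes on the diagonal, so it vanishes there to second order. Hence, for $|\xi-\eta|\le1/R$,
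\[
|m(\xi,\eta)|\lesssim|\xi-\eta|^2(|\xi|+|\eta|)^{2\alpha-2}\lesssim R^{-2}\langle\xi\rangle^{\alpha/2}\langle\eta\rangle^{\alpha/2},
\]
and $\|\cE(h)\|_*\lesssim R^{-2}\|u\|_H^2$.
\end{proof}

\subsection{The interaction functional}

\begin{proof}[Proof of Proposition~\ref{prop:mor}]
Let $w(x)=\big(\frac{\sin(x/2R)}{x/2R}\big)^2$. Then $w\ge\frac12$ on $[-1,1]$ and $\|w\|_{L^1}\lesssim R$. Moreover $\widehat w$ is supported in $[-\frac1R,\frac1R]$ and $\|\widehat w\|_{L^1}\lesssim1$. So the symmetric form
\[
B(f,g)=\iint w(x-y)f(x)g(y)\,dx\,dy
\]
satisfies $|B(f,g)|\lesssim\|f\|_*\|g\|_*$. With $\Psi(x)=\int_0^xw$, set
\[
Z(t)=\iint\Psi(y-x)\rho(t,x)e(t,y)\,dx\,dy .
\]
By \eqref{eq:e}, $|Z|\lesssim R$. By \eqref{eq:laws}, $Z'=B(\rho,\kappa)-B(e,j)$. Lemma~\ref{lem:err} lets us replace $\Gamma(g)$ by $\beta^2hg$ in both currents. Since $(\beta^2h+F)(h+F)=(\beta h+F)^2+(\beta-1)^2hF$, we find
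\[
2Z'=B\big(u^2,(\beta h+F)^2\big)+(\beta-1)^2B(u^2,hF)-B\Big(uh+\tfrac2{k+2}uF,\ \beta^2uh+\tfrac{2(k+1)}{k+2}uF\Big)+O(R^{-1}).
\]
Expanding $\iint w(x-y)\big(u(x)g(y)-u(y)g(x)\big)^2\,dx\,dy\ge0$ gives $B(u^2,g^2)\ge B(ug,ug)$. We use this with $g=\beta h+F$. The terms $\beta^2B(uh,uh)$ cancel, leaving
\begin{equation}\label{eq:Z}
2Z'\ge\frac{k^2}{(k+2)^2}B(uF,uF)+2\Big(\beta-1-\frac\alpha{k+2}\Big)B(uh,uF)+(\beta-1)^2B(u^2,hF)-\frac CR .
\end{equation}
All three coefficients are positive, because $\beta-1=\frac\alpha{\beta+1}\ge\frac\alpha3$.

For even $n\ge2$ we have the pointwise inequality $nu^{n-1}D^\alpha u\ge D^\alpha(u^n)$ of \cite{CC}. For $\alpha=2$ it is the chain rule. For $\alpha<2$ it follows by integrating
\[
u(x)^n-u(y)^n\le nu(x)^{n-1}\big(u(x)-u(y)\big)
\]
against $|x-y|^{-1-\alpha}dy$ in the principal value sense. Now $w$, $u^2$ and $uF=u^{k+2}$ are nonnegative, and $\|D^\alpha(u^n)\|_*\le R^{-\alpha}\|u^n\|_{L^1}$. Therefore
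\[
B(uh,uF)\ge\tfrac12B\big(D^\alpha(u^2),u^{k+2}\big)\ge-CR^{-\alpha},\qquad
B(u^2,hF)\ge\tfrac1{k+2}B\big(u^2,D^\alpha(u^{k+2})\big)\ge-CR^{-\alpha}.
\]
Integrating \eqref{eq:Z} over $I$ with $R=(1+|I|)^{1/2}$ gives
\[
\int_IB(u^{k+2},u^{k+2})\,dt\lesssim R+\frac{|I|}R\lesssim(1+|I|)^{1/2}.
\]
Finally, $u(t)$ is bounded in the H\"older space $C^{(\alpha-1)/2}$. So $|u(t)|\ge\frac12\|u(t)\|_{L^\infty}$ on an interval whose length is at most $1$ and is $\gtrsim\|u(t)\|_{L^\infty}^{2/(\alpha-1)}$. Hence $B(u^{k+2},u^{k+2})\gtrsim\|u(t)\|_{L^\infty}^r$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Finitely many applications of the next proposition give $L(A)<\infty$, and with it Theorem~\ref{teo:main}.

\begin{prop}[Inductive step]\label{prop:step}
If $a\le A$ and $L(a-\sigma)<\infty$, then $L(a)<\infty$.
\end{prop}

Take $K$ and $\delta$ from Lemma~\ref{lem:remove}, and suppose that $L(a)=\infty$. For each $n$ there is a solution $u_n$ with $\Lambda[u_n]\le a$ whose $S$-norm on some compact interval exceeds $2(K+2)+(4n+1)\eps_0$. By continuity and the triangle inequality, $u_n$ has consecutive characteristic intervals $J_{-2n},\dots,J_{2n}$ such that its $S$-norm exceeds $K+1$ on each side of their union. We suppress the dependence of the $J_i$ on $n$. Lemma~\ref{lem:remove} shows that
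\begin{equation}\label{eq:nowave}
u_n\text{ has no $\delta$-outgoing wave at any time in }J_{-2n}\cup\dots\cup J_{2n}.
\end{equation}
The same holds for the reflected solution $u_n(-t,-x)$ and the reflected intervals.

Apply Lemma~\ref{lem:conc} to $J_i,J_{i+1}$. We have $\|g\|_{L^2}\le1$ and $\operatorname{Var}(\widehat g)\le2\lambda^{1/2}$. By \eqref{eq:disp}, $V(b-t_0)g$ would be a $\delta$-outgoing wave at time $b$ if $(b-t_0)/\lambda^2$ were large. So there is $C_\delta\ge1$, independent of $n$ and $i$, with
\begin{equation}\label{eq:short}
|J_{i+1}|\le b-t_0\le C_\delta\lambda^2 .
\end{equation}
On the other hand, let $I_n=J_{-n}\cup\dots\cup J_n$. By \eqref{eq:SL6} and Proposition~\ref{prop:mor},
\[
n\lesssim\|u_n\|_{L^6(I_n)}^6\lesssim(1+|I_n|)^{1-2/r}.
\]
Thus $|I_n|/n\to\infty$, and there are indices $l=l_n$ such that
\begin{equation}\label{eq:long}
|l|\le n,\qquad|J_l|\to\infty .
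\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:step} for $k\ge6$]
Here $\lambda=1/|\Omega|$, so \eqref{eq:short} contradicts \eqref{eq:long}.
\end{proof}

\section{The quintic case}\label{sec:quintic}

Let $k=4$, so that $1<\alpha<2$. The width $\lambda$ in \eqref{eq:short} may now be large. The limiting equation in this regime is
\begin{equation}\label{eq:nls}
i\partial_\tau\psi+\mu\,\partial_y^2\psi=\mu'|\psi|^4\psi,\qquad\mu,\mu'>0 .
\end{equation}

\begin{teo}[Dodson \cite{DNLS}]\label{teo:dodson}
For each $\psi_0\in L^2(\R)$, equation \eqref{eq:nls} has a unique solution in $C([0,\infty);L^2)\cap L^6_{\mathrm{loc}}([0,\infty);L^6)$ with $\psi(0)=\psi_0$. It conserves the $L^2$ norm, its global $L^6_{\tau,y}$ norm is bounded in terms of $\|\psi_0\|_{L^2}$, and $e^{-i\mu\tau\partial_y^2}\psi(\tau)$ converges in $L^2$ as $\tau\to\infty$.
\end{teo}

\subsection{The Schr\"odinger limit}

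The rescaling below is the one used in \cite{Tao,KKSV} to construct approximate solutions. We only need a weak limit.

\begin{prop}\label{prop:limit}
Let $\lambda_n\to\infty$ and $\xi_n\to\xi_*>0$, and set $\cT_n\varphi(x)=\lambda_n^{-1/2}e^{i\xi_nx}\varphi(x/\lambda_n)$. Let $u_n$ be solutions with $\sup_n\|u_n\|_{S([0,T\lambda_n^2])}<\infty$ for every $T$. Then \eqref{eq:nls}, with $\mu=\frac12\omega''(\xi_*)$ and $\mu'=10\xi_*$, has a solution $\psi$ in the class of Theorem~\ref{teo:dodson} such that, along a subsequence,
\begin{equation}\label{eq:limit}
\inn{u_n(\lambda_n^2\tau_n)}{V(\lambda_n^2\tau_n)\cT_n\varphi_n}\longrightarrow\inn{\psi(\tau)}{e^{i\mu\tau\partial_y^2}\varphi}
\end{equation}
whenever $0\le\tau_n\to\tau$ and $\varphi_n\to\varphi$ in $L^2$.
\end{prop}

\begin{proof}
Put $t=\lambda_n^2\tau$, $x=\lambda_ny+\omega'(\xi_n)t$ and $\Phi_n=\xi_nx-\omega(\xi_n)t$, and define
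\[
\psi_n(\tau,y)=\lambda_n^{1/2}e^{-i\Phi_n}u_n(t,x).
\]
This transformation is unitary on $L^2$ at each time. Since $u_n^5=|u_n|^4u_n$, it turns \eqref{eq} into
\begin{equation}\label{eq:psin}
\partial_\tau\psi_n+i\omega_n\psi_n+(i\xi_n+\lambda_n^{-1}\partial_y)\big(|\psi_n|^4\psi_n\big)=0,
\end{equation}
where $\omega_n$ is the multiplier with symbol
\[
\omega_n(\zeta)=\lambda_n^2\big[\omega(\xi_n+\zeta/\lambda_n)-\omega(\xi_n)-\omega'(\xi_n)\zeta/\lambda_n\big].
\]
By Taylor's formula, $\omega_n(\zeta)\to\mu\zeta^2$ and $|\omega_n(\zeta)|\lesssim\langle\zeta\rangle^3$. Let $\Pi=[0,T]\times[-T,T]$ with $T$ arbitrary. Constants may depend on $T$.

\smallskip\noindent
\underline{Step 1}: \emph{Weak convergence.}
For fixed $x$, the times $t$ with $(\tau,y)\in\Pi$ form an interval of length $O(\lambda_n)$. If $p\le q$ and $\frac2p+\frac1q=\frac12$, H\"older's inequality in $t$ gives
\begin{equation}\label{eq:box}
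\|\psi_n\|_{L^p(\Pi)}^p\lesssim\lambda_n^{\frac p2-3}\lambda_n^{1-\frac pq}\|u_n\|_{L^p_xL^q_t([0,T\lambda_n^2])}^p=\|u_n\|_{L^p_xL^q_t([0,T\lambda_n^2])}^p .
\end{equation}
Take $p=4+\frac2\alpha>5$ and $q=\alpha p$. Then $\gamma(p,q)=0$, so \eqref{eq:all} shows that $\psi_n$ is bounded in $L^p(\Pi)$. By \eqref{eq:psin}, for each $\varphi\in C_c^\infty(\R)$ the derivative $\partial_\tau\inn{\psi_n(\tau)}\varphi$ is locally bounded in $L_\tau^{p/5}$. So the functions $\inn{\psi_n(\tau)}\varphi$ are equicontinuous. The Arzel\`a-Ascoli theorem and the mass bound give a subsequence and a weakly continuous $\psi$ such that $\psi_n(\tau_n)\rightharpoonup\psi(\tau)$ in $L^2$ whenever $\tau_n\to\tau$. This proves \eqref{eq:limit}, whose left side equals $\inn{\psi_n(\tau_n)}{e^{-i\tau_n\omega_n}\varphi_n}$. Also $\psi\in L^p(\Pi)$.

\smallskip\noindent
\underline{Step 2}: \emph{Strong convergence of the positive frequencies.}
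Let $\psi_n^+=P_{(-\lambda_n\xi_n,\infty)}\psi_n$. We claim that $\psi_n^+\to\psi$ in $L^2(\Pi)$. For fixed $\Xi$, Step~1 gives $P_{[-\Xi,\Xi]}\psi_n\to P_{[-\Xi,\Xi]}\psi$ pointwise and boundedly, hence in $L^2(\Pi)$.

The remaining frequencies form the set $E_n=\{\zeta>-\lambda_n\xi_n:|\zeta|>\Xi\}$. For $\xi>0$ we have $|\xi^\alpha-\xi_n^\alpha|\ge\xi_n^{\alpha-1}|\xi-\xi_n|$. So on each of the two components of $E_n$, the function $\omega_n$ is monotone and $|\omega_n'|\gtrsim\Xi$. Taking $\omega_n(\zeta)$ as the variable of integration and using Plancherel's theorem in $\tau$, we obtain the local smoothing estimate (cf.\ \cite{KPV91})
\[
\sup_y\|P_{E_n}e^{-i\tau\omega_n}f\|_{L^2_\tau}\lesssim\Xi^{-1/2}\|f\|_{L^2}.
\]
Given $\eps>0$, \eqref{eq:near} lets us split $[0,T]$ into $O_\eps(1)$ intervals, on each of which $\psi_n$ is within $\eps$ in $L^\infty_\tau L^2_y$ of some $e^{-i\tau\omega_n}f$ with $\|f\|_{L^2}\lesssim1$. Hence
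\[
\|P_{E_n}\psi_n\|_{L^2(\Pi)}\lesssim\eps+C_\eps\Xi^{-1/2}.
\]
Letting $n\to\infty$, then $\Xi\to\infty$, then $\eps\to0$ proves the claim.

\smallskip\noindent
\underline{Step 3}: \emph{The equation.}
Since $u_n$ is real, $\psi_n=\psi_n^++e^{-2i\Phi_n}\overline{\psi_n^+}$. Let $z_n=\psi+e^{-2i\Phi_n}\bar\psi$. Then $\psi_n-z_n$ tends to zero in $L^2(\Pi)$ and is bounded in $L^p(\Pi)$, so it tends to zero in $L^5(\Pi)$. Expand
\[
|z_n|^4z_n=e^{-i\Phi_n}\big(e^{i\Phi_n}\psi+e^{-i\Phi_n}\bar\psi\big)^5 .
\]
The only term without an oscillating factor is $10|\psi|^4\psi$. The phase $\Phi_n$ is linear in $(\tau,y)$ and $\partial_y\Phi_n\to\infty$, so the other terms tend to zero in distributions by the Riemann-Lebesgue lemma. Passing to the limit in \eqref{eq:psin}, we see that $\psi$ solves \eqref{eq:nls} in distributions.

Finally, let $\gamma=\gamma(6,6)=\frac{\alpha-1}6$. By \eqref{eq:all}, $D^\gamma u_n$ is bounded in $L^6([0,T\lambda_n^2])$. Equivalently, $|\xi_n-i\lambda_n^{-1}\partial_y|^\gamma\psi_n$ is bounded in $L^6([0,T]\times\R)$. These functions tend to $\xi_*^\gamma\psi$ in distributions, so $\psi\in L^6([0,T]\times\R)$. Then $|\psi|^4\psi\in L^{6/5}$, and Duhamel's formula with the Schr\"odinger Strichartz estimates gives $\psi\in C([0,T];L^2)$.
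\end{proof}

\subsection{Closure}

\begin{proof}[Proof of Proposition~\ref{prop:step} for $k=4$]
Since $\lambda^2\le|J_i|$ in \eqref{eq:short}, we have $|J_{i+1}|\le C_\delta|J_i|$. Reflection gives $|J_i|\le C_\delta|J_{i+1}|$. By \eqref{eq:long}, we can choose $m=m_n\le n$ tending to infinity so slowly that $C_\delta^{-m}|J_l|\to\infty$. Let $J_i$ be the shortest of $J_{l-m},\dots,J_{l+m}$. After a reflection we may assume that $i\le l$. Then $|J_i|\to\infty$, and each of $J_{i+1},\dots,J_{i+m}$ is at least as long as $J_i$.

Apply Lemma~\ref{lem:conc} to $J_i,J_{i+1}$, and translate so that $t_0=x_0=0$. Write $\lambda=\lambda_n$ and $b=\lambda_n^2\tau_n$. By \eqref{eq:short}, $\lambda_n\to\infty$ and $\tau_n\le C_\delta$. Since $\lambda_n^2\le|J_i|$, for every positive integer $T$ and all large $n$,
\begin{equation}\label{eq:cover}
[0,T\lambda_n^2]\subset J_i\cup\dots\cup J_{i+T}.
\end{equation}
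In particular, $\|u_n\|_{S([0,T\lambda_n^2])}\le(T+1)\eps_0$.

Let $\xi_n\in\Omega$ be the left endpoint of $Q\cap\Omega$. Then $g=\cT_n\varphi_n$, where $\widehat{\varphi_n}=1_{[0,d_n]}$ and $d_n\le1$. Along a subsequence $\xi_n$, $d_n$ and $\tau_n$ converge, and Proposition~\ref{prop:limit} applies. Lemma~\ref{lem:conc} and \eqref{eq:limit} show that the $L^2$ norm of $\psi$ is at least $c$.

By Theorem~\ref{teo:dodson}, $e^{-i\mu\tau\partial_y^2}\psi(\tau)\to\psi_+$ in $L^2$, with $\|\psi_+\|_{L^2}\ge c$. Choose $\varphi$ with $\widehat\varphi\in C_c^\infty$, $\|\varphi\|_{L^2}=1$ and $|\inn{\psi_+}\varphi|>c/2$. Fix a large $\tau$ and set $\phi_n=V(\lambda_n^2\tau)\cT_n\varphi$. For all large $n$, the spectrum of $\phi_n$ lies in $\Omega'$, and \eqref{eq:limit} and \eqref{eq:disp} give
\[
|\inn{u_n(\lambda_n^2\tau)}{\phi_n}|>c/2,\qquad\|V(t)\phi_n\|_{L^6([0,\infty))}^6\le C\tau^{-1}\operatorname{Var}(\widehat\varphi)^4\le\delta^6 .
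\]
So $\phi_n$ is a $\delta$-outgoing wave at time $\lambda_n^2\tau$. By \eqref{eq:cover}, this contradicts \eqref{eq:nowave}.
\end{proof}

This completes the proof of Theorem~\ref{teo:main}.

\begin{re}\label{re:final}
We justify the two assertions about $k=4$ made in the introduction. Let $\xi_n=1$, $\lambda_n\to\infty$ and $f_n=2\Re\cT_n\varphi$, with $0\ne\widehat\varphi\in C_c^\infty$. Then $\limsup\Lambda[f_n]$ is at most an absolute constant times $\|\varphi\|_{L^2}^2$, and $\cT_n^{-1}f_n\rightharpoonup\varphi$.

First, $\|V(t)f_n\|_{L^\infty_{t,x}}\le\|\widehat{f_n}\|_{L^1}\to0$, so every sequence of spacetime translates of $V(t)f_n$ tends weakly to zero. However, the rescaled free waves tend weakly to $e^{i\mu\tau\partial_y^2}\varphi\ne0$. Applying \eqref{eq:box} to them with $(p,q)=(p_c,q_c)$ gives $\liminf\|V(t)f_n\|_{S(\R)}>0$. Thus \cite[Lemma 4.3]{CLS2}, which asserts that a nonzero weak limit exists in this situation, fails for $k=4$.

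Second, suppose that $L(a)<\infty$ for all $a$. Apply Proposition~\ref{prop:limit}, whose proof does not use Theorem~\ref{teo:dodson}, to the solutions with data $f_n$. It produces a solution of \eqref{eq:nls} on $[0,\infty)$ with $\psi(0)=\varphi$, and Step~3 bounds its global $L^6$ norm in terms of $\|\varphi\|_{L^2}$ alone. By density and the local theory for \eqref{eq:nls}, this is Theorem~\ref{teo:dodson}. For $\alpha=2$, the corresponding implication is due to Tao \cite{Tao}.
\end{re}

\end{document}
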